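\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ELfp}{\mathcal{EL}^{\mathrm{fp}}}
\newcommand{\ELmn}{\mathcal{EL}^{\mu\nu}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Aut}{\mathfrak{A}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\PT}{\mathrm{PTime}}
\newcommand{\pw}{\mathsf{pw}}

\title{The Complexity and Rewritability of Ontology-Mediated Queries based on $\EL$ with Least and Greatest Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lutz and Sabellek showed that every ontology-mediated query (OMQ) made of an $\EL$ ontology and a conjunctive query is in $\AC$, $\NL$-complete or $\PT$-complete, and that membership in $\NL$ amounts to linear Datalog rewritability. We prove the same classification for unions of conjunctive queries and for ontologies with least and greatest fixpoints, provided that no least fixpoint depends on an enclosing greatest fixpoint. The proviso cannot be dropped unless $\NC=\PT$: we give an OMQ that violates it once, is in $\NC$, and has no linear Datalog rewriting. For arbitrary nesting of fixpoints, we prove that every OMQ is in $\AC$ or $\NL$-hard, and that every OMQ is $\PT$-complete or can be evaluated in space $2^{O(\sqrt{\log n})}$.
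\end{abstract}

\section{Introduction}

An ontology-mediated query (OMQ) pairs a database query with an ontology that describes the domain of the data. Two basic questions about a fixed OMQ are its data complexity and its rewritability into a database language such as first-order logic (FO) or linear Datalog. Lutz and Sabellek \cite{LS} answered both for all OMQs built from an $\EL$ ontology and a conjunctive query (CQ). Each such OMQ is FO-rewritable, or linear Datalog rewritable and $\NL$-complete, or $\PT$-complete. They conjectured that this extends to unions of CQs (UCQs). Later work has classified a family of OMQs with a covering axiom \cite{GKKPZ} and has isolated a fragment of $\mathcal{ELI}$ with $\NL$ data complexity \cite{ABO}.

The proof in \cite{LS} rests on the fact that an answer is always supported by a finite, essentially tree-shaped data set. This fails in the presence of \emph{greatest fixpoints}, which describe cyclic structure. They are a standard addition to $\EL$: they give a semantics to cyclic definitions \cite{Baader} and are the defining feature of the logic $\EL^\nu$ \cite{LPW}. To our knowledge, individual OMQs with greatest fixpoints have not been classified before.

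We study the logic $\ELfp$, which admits every positive existential formula of the modal $\mu$-calculus on the left-hand side of an inclusion. Its fragment $\ELmn$ requires that no least fixpoint depends on an enclosing greatest fixpoint. This is the level $\Sigma_2$ of the alternation hierarchy. It contains $\EL$, $\EL^\nu$ and all alternation-free concepts.

\begin{example}
Consider data over the roles $r,s$ and the ontology
\[
\nu X.\exists r.X\sqsubseteq A,\qquad \nu X.(\exists r.X\sqcap\exists s.X)\sqsubseteq B .
\]
The query $A(x)$ asks whether $x$ has an $r$-path to an $r$-cycle. It is linear Datalog rewritable and $\NL$-complete. The query $\exists x\,B(x)$ is $\PT$-complete. Neither has an answer on acyclic data. Moreover, a reduction from circuit evaluation to $\exists x\,B(x)$ cannot represent a true input by a self-contained piece of data that makes $B$ true, since that piece alone would satisfy the query. It has to route the true inputs back to the output.
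\end{example}

Our first main result is that the classification of \cite{LS} holds for all of $(\ELmn,\mathrm{UCQ})$. Every such OMQ is FO-rewritable, or linear Datalog rewritable and $\NL$-complete, or $\PT$-complete (Theorem~\ref{thm:main}). The conjecture on UCQs is a special case.

One would like the same statement for $\ELfp$. Our second result is that it is false unless $\NC=\PT$. A single concept of the form $\nu X.\mu Y.C$ gives an OMQ that is in $\NC$ but has no linear Datalog rewriting (Theorem~\ref{thm:counter}).

Our third result is that two complexity gaps survive arbitrary alternation. Every OMQ from $(\ELfp,\mathrm{UCQ})$ is FO-rewritable or $\NL$-hard (Theorem~\ref{thm:ac0}). Every such OMQ is also $\PT$-complete or can be evaluated in space $2^{O(\sqrt{\log n})}$ (Theorem~\ref{thm:space}).

Several ingredients come from earlier work. The separation of a small core from the rest of the data is from \cite{BHLW}. The pumping arguments that produce a wire or an AND gate from a pair of types are from \cite{LS}. So is the passage from bounded pathwidth to linear Datalog, which goes back to Dalmau \cite{Dalmau}. We add three steps. We pump inside a cyclic graph, relative to one node through which all plays must return. We close long unbranched paths into cycles to obtain finite witnesses. For arbitrary alternation, we use a game to reduce the number of nodes through which long cycles pass.

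Section~\ref{sec:prelim} has the preliminaries, and Section~\ref{sec:aut} translates OMQs into automata. Section~\ref{sec:ac0} separates $\AC$ from $\NL$, and Section~\ref{sec:nl} separates $\NL$ from $\PT$. Sections~\ref{sec:space} and~\ref{sec:counter} treat arbitrary alternation.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Concepts and TBoxes.}
$\ELfp$-concepts are given by
\[
C::=\top\mid A\mid X\mid C\sqcap C\mid C\sqcup C\mid\exists r.C\mid\mu X.C\mid\nu X.C,
\]
where $A$ is a concept name, $r$ a role name and $X$ a variable. They have the usual $\mu$-calculus semantics. $\EL$-concepts use only $\top$, $A$, $\sqcap$ and $\exists$. An \emph{$\ELfp$-TBox} is a finite set of inclusions $C\sqsubseteq D$ with $C$ a closed $\ELfp$-concept and $D$ an $\EL$-concept. It is an \emph{$\ELmn$-TBox} if no variable bound by $\nu$ occurs free in a subconcept of the form $\mu X.C$.

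The logic $\EL^\nu$ also allows $\nu X.D$ on the right. Such a concept can be replaced by a fresh name $A$ with $A\sqsubseteq D[A/X]$, so $\EL^\nu$ is covered. Using fresh names, we assume that all inclusions have the form $C\sqsubseteq A$ or $A\sqsubseteq\exists r.B$.

\medskip\noindent\textbf{Ontology-mediated queries.}
An \emph{OMQ} is a triple $Q=(\T,\Sigma,q)$ of a TBox, a finite signature and a UCQ. A \emph{$\Sigma$-ABox} $\A$ is a finite set of assertions $A(a)$ and $r(a,b)$ over $\Sigma$. We write $\A\models Q(\bar a)$ if $q(\bar a)$ holds in all models of $\A$ and $\T$. The complexity of $Q$ is that of deciding $\A\models Q(\bar a)$, given $\A$ and $\bar a$. A \emph{rewriting} of $Q$ is a query with the same answers on all $\Sigma$-ABoxes. A Datalog program is \emph{linear} if no rule body has two intensional atoms. Linear programs can be evaluated in $\NL$.

Hardness is always under FO reductions. We reduce from reachability in acyclic digraphs, which is $\NL$-complete, and from acyclic path system accessibility (PSA), which is $\PT$-complete as a form of monotone circuit evaluation \cite{Immerman}. An instance of PSA consists of elements, some of which are sources, a goal element, and rules $w\leftarrow w_1,w_2$. An element is \emph{accessible} if it is a source or the head of a rule with two accessible premises.

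\medskip\noindent\textbf{Universal models.}
Let $\I$ be a possibly infinite $\Sigma$-structure. Consider all words $a(r_1,B_1)\cdots(r_n,B_n)$ in which $a$ is an element of $\I$ and each $\exists r_i.B_i$ is a right-hand side in $\T$. Take the least set of facts about these words that contains $\I$ and all facts $B(w(r,B))$ and is closed under two rules:
\begin{itemize}
\item if $w$ satisfies $C$ and $C\sqsubseteq A\in\T$, add $A(w)$;
\item if $A(w)$ holds and $A\sqsubseteq\exists r.B\in\T$, add $r(w,w(r,B))$.
\end{itemize}
The part reachable from $\I$ is the \emph{universal model} $\U(\I)$. The words with $n>0$ form the \emph{anonymous trees}.

Concepts are preserved under homomorphisms. By transfinite induction on the stages, $\U(\I)$ therefore maps into every model of $\I$ and $\T$. Hence $\A\models Q(\bar a)$ iff $q(\bar a)$ has a match in $\U(\A)$, and we use this as the definition for infinite $\I$. Answers are preserved under homomorphisms. Bisimilar elements receive the same concept names and the same anonymous trees.

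\medskip\noindent\textbf{Pathwidth.}
A \emph{path decomposition} of a graph is a sequence of node sets, called bags, such that the bags containing a node form a nonempty interval and the two ends of each edge share a bag. We let $\pw(G)$ be the least possible size of a largest bag, which is one more than the usual pathwidth. An OMQ $Q$ has \emph{bounded pathwidth} if there is a $b$ with the following property. Whenever $\A\models Q(\bar a)$, there are an ABox $\A'$ with $\pw(\A')\le b$, an answer $\bar a'$ to $Q$ on $\A'$, and a homomorphism $\A'\to\A$ that sends $\bar a'$ to $\bar a$.

\medskip\noindent\textbf{Automata.}
From now on, a \emph{graph} is finite and directed, and has a root, labelled edges, and a set of concept names at each node. An \emph{automaton} $\Aut$ has a finite set $S$ of states, an initial state, a priority in $\mathbb N$ for each state, and finitely many rules $(s,\Gamma,O)$. Here $s$ is a state, $\Gamma$ is a set of concept names, and $O$ is a set of \emph{obligations} $(r,s')$.

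In position $(x,s)$ of the acceptance game, Eve picks a rule $(s,\Gamma,O)$ such that all names in $\Gamma$ hold at $x$. For each $(r,s')\in O$ she also picks an $r$-edge from $x$ to some $x'$. Adam picks an obligation, and the play continues in the corresponding position $(x',s')$. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even. The graph is \emph{accepted} if she wins from the root in the initial state. The automaton is \emph{co-B\"uchi} if all priorities are $0$ or $1$.

Acceptance is preserved under root-preserving homomorphisms and is invariant under bisimulation. We use the standard facts that parity games are positionally determined, that they capture the semantics of the $\mu$-calculus, and that acceptance by a fixed automaton is in $\PT$ and definable in monadic second-order logic (MSO) \cite{GTW}.

The \emph{type} of a node $x$ is the set of states $s$ such that Eve wins from $(x,s)$. A \emph{terminal} is an auxiliary node labelled with a set of states. The game stops there, and Eve wins iff the current state is in the set. Types depend monotonically on the labels of terminals. We often use the following immediate fact.
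\begin{itemize}
\item[($*$)] Suppose that some edges have the same source and label and that none of them lies on a cycle. They can be replaced, without changing any type, by one edge to a terminal labelled with the union of the types of their targets.
\end{itemize}

\section{From OMQs to Automata}\label{sec:aut}

Fix $Q=(\T,\Sigma,q)\in(\ELfp,\mathrm{UCQ})$, and let $m$ be the largest number of variables in a disjunct of $q$. A \emph{core} is a nonempty $\Sigma$-ABox $K$ with at most $2m$ individuals, together with a tuple $\bar c$ of its individuals whose length is the arity of $q$. There are finitely many cores up to isomorphism.

Graphs for $K$ use the concept names in $\Sigma$. Their edge labels are the role names $r\in\Sigma$, symbols $r^c$ for individuals $c$ of $K$, and a symbol $u$. Such a graph $G$ describes a $\Sigma$-structure $K[G]$ that extends $K$ as follows.
\begin{itemize}
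\item The new elements are the nonempty paths of $G$ from the root. A path carries the concept names of its last node.
\item There is an $r$-edge from $c$ to each one-edge path labelled $r^c$.
\item There is an $r$-edge from a nonempty path $\pi$ to $\pi e$ if $e$ is labelled $r$.
\end{itemize}
Thus $K[G]$ consists of $K$, trees attached to $K$, and free-standing trees. For example, a $u$-edge starts a free-standing tree. For a homomorphism $h:K\to\A$, let $\A_h$ be the graph obtained from $\A$ by adding a root with an $r^c$-edge to every $r$-successor of $h(c)$.

\begin{lemma}\label{lem:aut}
For each core $K$ there is an automaton $\Aut_K$ that accepts $G$ iff $K[G]\models Q(\bar c)$. It is co-B\"uchi if $\T$ is an $\ELmn$-TBox. Moreover:
\begin{enumerate}
\item[(a)] $\A\models Q(\bar a)$ iff $\Aut_K$ accepts $\A_h$ for some core $K$ and some homomorphism $h:K\to\A$ with $h(\bar c)=\bar a$;
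\item[(b)] acceptance by $\Aut_K$, for graphs in which every node is reachable from the root, FO-reduces to the evaluation of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a match in $\U(K[G])$ has at most $m$ elements. It consists of a part of $K$, trees attached to $K$, and free-standing trees. There are finitely many such shapes, and each tree can be written as an $\EL$-concept. So $K[G]\models Q(\bar c)$ is equivalent to a fixed disjunction of conjunctions of statements ``$c$ satisfies $C$'' and ``some element satisfies $C$'' about $\U(K[G])$. A statement of the second kind says that some element of $K[G]$ satisfies $\mu X.(C\sqcup\bigsqcup_r\exists r.X)$.

The universal model is defined by a system of fixpoint equations in which the concept names are the outermost least fixpoint variables. Membership in a concept is thus decided by the usual evaluation game, with two changes.
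\begin{itemize}
\item In position $(a,A)$, Eve wins if $A(a)$ holds in $K[G]$. Otherwise she moves to $(a,C)$ for some $C\sqsubseteq A\in\T$. These positions have the largest priority, which is odd.
\item In position $(a,\exists r.D)$, Eve may follow an $r$-edge of $K[G]$. She may instead pick $A\sqsubseteq\exists r.B\in\T$ and let Adam choose between $(a,A)$ and $(a(r,B),D)$. The winner of the latter position depends only on $B$ and $D$, so it can be precomputed.
\end{itemize}
If $\T$ is an $\ELmn$-TBox, a play can leave a $\mu$-subconcept only through a concept name or a $\mu$-variable. Eve then wins an infinite play iff names and $\mu$-variables are unfolded only finitely often, so the priorities $0$ and $1$ suffice.

The automaton plays this game on $G$. While the play is in $K$, it stays at the root and keeps the current individual in its state. It searches for ``some element'' along arbitrary edges, with priority $1$. Moves that stay at a node are removed in the standard way. Each positional choice of such moves that has no losing cycle becomes one rule, and the largest priority passed is stored in the next state.

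(a) The structure $K[\A_h]$ maps to $\A$, which gives one direction. Conversely, take a match in $\U(\A)$. Consider the individuals that it uses, either directly or through their anonymous trees. Add at most $m$ neighbours so that each of them occurs in an assertion. Let $K$ be the induced sub-ABox and $h$ the inclusion. Each individual of $K$ is bisimilar in $K[\A_h]$ to itself in $\A$, so the match carries over.

(b) A \emph{window} is a word of length $m+1$ that is either a path of $G$ or has the form $\#\cdots\#\pi$, with $\pi$ a nonempty path from the root. Let $\A_G$ extend $K$ by all pairs $(w,i)$ of a window and an $i\in\mathbb Z_{m+1}$. Such a pair carries the concept names of the last node of $w$. For $r\in\Sigma$, it has an $r$-edge to $(w',i+1)$ if $w'$ arises from $w$ by appending an $r$-edge and dropping the first symbol. There is also an $r$-edge from $c$ to $(\#^me,0)$ for each $r^c$-edge $e$ at the root. Isolated elements can be mapped anywhere and are dropped. This ABox is FO-definable from $G$, and $K[G]$ maps to it.

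Conversely, take a match of $q(\bar c)$ in $\U(\A_G)$. Let $P$ be a connected component of the individuals outside $K$ that it uses. Since $|P|\le m$, the counter modulo $m+1$ forces every undirected cycle in $P$ to have as many forward as backward edges. So $P$ has levels in $\{0,\dots,m-1\}$ that increase by one along edges, with least level $0$.

Write the last $j+2$ symbols of the window of an element of level $j$ as $e_{-1}e_0e_1\cdots e_j$. Adjacent elements have the same $e_{-1}e_0$, so this pair is constant on $P$, and $e_0$ is an edge. Choose a path $\rho$ from the root that ends in $e_0$, with $\rho=e_0$ if $e_{-1}=\#$. Send the element to $\rho e_1\cdots e_j$. This map into $K[G]$ preserves the edges inside $P$ and the edges from $K$ to $P$, and it sends each element to a bisimilar one. Doing this for all $P$ gives a match in $\U(K[G])$.
\end{proof}

By (a), every OMQ from $(\ELfp,\mathrm{UCQ})$ is in $\PT$ and is MSO-definable.

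\section{$\AC$ versus $\NL$}\label{sec:ac0}

The first dichotomy needs no restriction on alternation.

\begin{theorem}\label{thm:ac0}
Every $Q\in(\ELfp,\mathrm{UCQ})$ is FO-rewritable or $\NL$-hard.
\end{theorem}

\begin{proof}
Let $\A\models Q(\bar a)$. A \emph{tree witness} consists of a core $K$ and a finite tree $T$ accepted by $\Aut_K$ such that $K[T]$ maps to $\A$, sending $\bar c$ to $\bar a$. We require that the edges at the root have labels $r^c$ or $u$, and that all other edges have labels in $\Sigma$. In both cases below, $D$ is an acyclic digraph with distinct nodes $x_0,x_1$, and we ask whether $x_0$ reaches $x_1$.

\smallskip
\emph{Case 1: some answer $\A\models Q(\bar a)$ has no tree witness.}
Take $K$ and $h$ from Lemma~\ref{lem:aut}(a), and add the edge $(x_1,x_0)$ to $D$. Let $G$ consist of a root and all pairs $(b,x)$ of an individual of $\A$ and a node of $D$. The pair $(b,x)$ carries the concept names of $b$. It has an $r$-edge to $(b',x')$ if $r(b,b')\in\A$ and $(x,x')$ is an edge. The root has an $r^c$-edge to $(b,x_0)$ whenever $r(h(c),b)\in\A$, and a $u$-edge to every pair.

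If $x_0$ reaches $x_1$, an infinite path starts at $x_0$. Then $K[\A_h]$ maps to $K[G]$, so $G$ is accepted. Otherwise $G$ is acyclic. If it were accepted, its unravelling would be a tree witness. So $Q$ is $\NL$-hard by Lemma~\ref{lem:aut}(b).

\smallskip
\emph{Case 2: all answers have tree witnesses.}
For each answer, choose one with the fewest $\Sigma$-labelled edges and, subject to this, the fewest nodes. A positional strategy uses boundedly many edges at each node, so the chosen trees have bounded degree. If they also have bounded depth, there are finitely many of them. Then $Q$ is equivalent to the union of the CQs $K[T]$.

Otherwise, take a chosen tree $T$ with a very long path. For a $\Sigma$-labelled edge $e$ on the path, let $t_e$ be the type of its target. Let $U_e$ consist of all $y\subseteq S$ for which the following graph is accepted: redirect $e$ to a terminal $y$, and add a $u$-edge from the root to a terminal $t_e$. Then $U_e$ is upward closed and contains $t_e$. It does not contain $\emptyset$, since otherwise we could replace $e$ by a $u$-edge from the root, contrary to minimality.

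Choose $e$ above $e'$ with $(t_e,U_e)=(t_{e'},U_{e'})=(t,U)$. Let $f(y)$ be the type of the target of $e$ when $e'$ is redirected to a terminal $y$. Then $f$ is monotone, $f(t)=t$ and $f^{-1}(U)=U$. Iterating $f$ from $\emptyset$ gives a set $t_0\subseteq t$ with $f(t_0)=t_0\notin U$.

Call the part of $T$ below $e$ but not below $e'$ the \emph{segment}. We give each node $x$ of $D$ a set of \emph{entries}. For each edge $(x,x')$, make a copy of the segment. Its top node is an entry of $x$, and its edge $e'$ is replaced by edges to all entries of $x'$. A copy of the subtree below $e'$ supplies a further entry of $x_1$. Finally, take the part of $T$ that is not below $e$. Replace $e$ by edges to the entries of $x_0$, and add $u$-edges from the root to all entries.

By ($*$) and induction, the union of the types of the entries of $x$ is $t$ if $x$ reaches $x_1$. Otherwise it is a subset of $t_0$. So the graph is accepted iff $x_0$ reaches $x_1$, and Lemma~\ref{lem:aut}(b) applies.
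\end{proof}

\section{$\NL$ versus $\PT$}\label{sec:nl}

We now prove the classification for $\ELmn$.

\begin{theorem}\label{thm:main}
Let $Q\in(\ELmn,\mathrm{UCQ})$. Then $Q$ is FO-rewritable, or linear Datalog rewritable and $\NL$-complete, or $\PT$-complete. If $\NL\ne\PT$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Q$ has bounded pathwidth;
\item[(ii)] $Q$ is linear Datalog rewritable;
\item[(iii)] $Q$ is in $\NL$.
\end{enumerate}
\end{theorem}

The dividing line is a notion of bounded branching that makes sense in cyclic graphs.

\begin{definition}
A \emph{block tree} in a graph $H$ is a finite tree whose nodes are pairwise disjoint sets of nodes of $H$, called \emph{blocks}, together with an \emph{anchor} $v$ in the root block, such that:
\begin{enumerate}
\item each non-root block is entered by exactly one edge, its \emph{link}, and this edge starts in the parent block;
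\item all edges that enter the root block end in $v$;
\item the root of $H$ is $v$ or lies in no block.
\end{enumerate}
The block tree is \emph{essential} for an automaton $\Aut$ if $\Aut$ accepts $H$ but rejects $H$ after the deletion of any one link.
\end{definition}

Blocks may contain cycles. They may also have edges to $v$ and to nodes outside all blocks.

The \emph{Strahler number} of a leaf is $0$. That of an inner node is the maximum $j$ over its children if only one child attains it, and $j+1$ otherwise. The Strahler number of a tree is that of its root. At each inner node, we call one child with the largest number \emph{heavy} and the others \emph{light}. Passing to a light child decreases the number.

We say that $\Aut$ has \emph{branching at most $k$} if all essential block trees, in all graphs, have Strahler number at most $k$. It is \emph{boundedly branching} if such a $k$ exists.

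Suppose that $\Aut$ has branching at most $k$ and accepts a graph with several disjoint block trees. Delete links, together with the blocks below them, for as long as the graph remains accepted. We call this \emph{pruning}. Afterwards all the block trees are essential, so they have Strahler number at most $k$.

\subsection{Unbounded Branching Implies $\PT$-hardness}

This subsection applies to arbitrary automata. We first cut the cycles through the anchor.

Let $\Aut^+$ have states $(s,p,E)$, where $s$ is a state of $\Aut$, $p$ is a priority or $0$, and $E$ is a set of pairs of a state and a priority. It simulates $\Aut$ in the first component, records in $p$ the largest priority seen so far, and never changes $E$. For a node $v$ of $H$, obtain $H^v$ by redirecting all edges that end in $v$ to a terminal labelled $\{(s,p,E)\mid(s,p)\in E\}$. Types in $H^v$ always refer to $\Aut^+$.

\begin{lemma}\label{lem:return}
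Suppose that the types of the root and of $v_1$ in $H_1^{v_1}$ are contained in the types of the root and of $v_2$ in $H_2^{v_2}$, respectively. If $\Aut$ accepts $H_1$, then it accepts $H_2$.
\end{lemma}

\begin{proof}
Fix a positional winning strategy on $H_1$. Cut each play into legs at its arrivals in $v_1$. The \emph{outcome} of a completed leg is its last state together with its largest priority. Let $(x,s)$ be a reachable position in which a leg starts, and let $E$ be the set of outcomes that the strategy allows from there. Then $(s,0,E)$ is in the type of $x$ in $H_1^{v_1}$.

So from the corresponding position in $H_2$, Eve can either win without arriving in $v_2$ or arrive there with an outcome in $E$. She chains these strategies. If a resulting play has infinitely many legs, its sequence of outcomes also belongs to a play of the winning strategy on $H_1$. Hence she wins it.
\end{proof}

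\begin{lemma}\label{lem:hard}
If $\Aut$ is not boundedly branching, then acceptance by $\Aut$ is $\PT$-hard, even for graphs in which every node is reachable from the root.
\end{lemma}

\begin{proof}
Take an essential block tree with anchor $v$ and very large Strahler number, in a graph $H$. We may assume that all nodes of $H$ are reachable.

A \emph{variant} of $H$ is a graph obtained by replacing the blocks with any other graph that contains $v$ and is entered from outside only through $v$. The outside nodes and the edges leaving them stay as they are. Once the edges into $v$ are redirected, the type of the root is the same in all variants, unless the root is $v$. By Lemma~\ref{lem:return}, there is therefore an upward closed family $\mathcal F$ of sets of states of $\Aut^+$ such that a variant is accepted iff the type of $v$ is in $\mathcal F$.

In $H^v$, no link lies on a cycle. For a non-root block $\tau$, let $t_\tau$ be the type of the target of its link. Let $U_\tau$ consist of all $y$ such that the type of $v$ is in $\mathcal F$ when this link is redirected to a terminal $y$. Then $U_\tau$ is upward closed and $t_\tau\in U_\tau$. Since the block tree is essential, $\emptyset\notin U_\tau$.

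For $\sigma$ strictly below $\tau$, let $f_{\tau\sigma}(y)$ be the type of the target of the link of $\tau$ when the link of $\sigma$ is redirected to a terminal $y$. By ($*$),
\[
f_{\tau\sigma}(t_\sigma)=t_\tau
\qquad\text{and}\qquad
f_{\tau\sigma}^{-1}(U_\tau)=U_\sigma .
\]
Colour $\tau$ with $(t_\tau,U_\tau)$. The number $\gamma$ of possible colours depends only on $\Aut$. Choose $\ell\geq 1$, also depending only on $\Aut$, such that $2^\ell$ exceeds the number of possible functions $f_{\tau\sigma}$.

\smallskip
\noindent\textbf{Claim.} Some block has $2^\ell$ pairwise incomparable descendants of its own colour.

\smallskip
Suppose not. A block with Strahler number $j\ge\ell$ has $2^\ell$ pairwise incomparable descendants with Strahler number at least $j-\ell$. The subtree at one of them must avoid the colour of the block. Start at a non-root block with number at least $\gamma\ell$ and repeat this step $\gamma$ times. We reach a subtree that avoids all colours, which is absurd. This proves the claim.

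\smallskip
So there are a block $\tau$ and incomparable descendants $\sigma_1,\sigma_2$, all of one colour $(t,U)$, with $f_{\tau\sigma_1}=f_{\tau\sigma_2}=f$. We have $f(t)=t$ and $f^{-1}(U)=U$. Iterating $f$ from $\emptyset$ gives $t_0\subseteq t$ with $f(t_0)=t_0\notin U$.

The \emph{gate} is the subtree of blocks at $\tau$ without the subtrees at $\sigma_1$ and $\sigma_2$. Let $F(y_1,y_2)$ be the type of its entry when the links of $\sigma_1,\sigma_2$ lead to terminals $y_1,y_2$. The function $F$ is monotone, and
\[
F(t,t)=t,\qquad F(t_0,t)=F(t,t_0)=t_0 .
\]

Now take an acyclic PSA instance. We give each element a set of \emph{entries}.
\begin{itemize}
\item For each rule $w\leftarrow w_1,w_2$, make a copy of the gate, whose entry is an entry of $w$. Replace its link to $\sigma_i$ by edges to all entries of $w_i$.
\item For each source $w$, make copies of the subtrees at $\sigma_1$ and $\sigma_2$. Their two entries are entries of $w$.
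\end{itemize}
All copies keep their edges to $v$ and to the outside nodes. Remove the subtree at $\tau$ from $H$, and replace the link of $\tau$ by edges to all entries of the goal. The result is a variant of $H$ and is FO-definable from the instance.

Redirect its edges into $v$ as before. By ($*$) and induction, the union of the types of the entries of $w$ is $t$ if $w$ is accessible, and a subset of $t_0$ otherwise. So the variant is accepted iff the goal is accessible.

It remains to make all nodes reachable. We may assume that the instance has a source. If $g$ is its goal, add an inaccessible element $z$ and a new goal $g'$, with the rule $g'\leftarrow g,g$ and a rule $g'\leftarrow w,z$ for every old element $w$. Then all copies are reachable. Every edge of $H$ has a counterpart, so all outside nodes are reachable too.
\end{proof}

\subsection{Bounded Branching Implies Linear Datalog Rewritability}

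\begin{lemma}\label{lem:pw}
Let a block tree have Strahler number at most $k$, and let $\pw(B)\le b$ for the subgraph induced by each block $B$. Then the graph $H$ formed by the blocks and the links satisfies $\pw(H)\le(k+1)(b+2)$.
\end{lemma}

\begin{proof}
We use induction on $k$. Follow the heavy children from the root. Concatenate the decompositions of the blocks on this path, adding to each bag the entry of its own block and that of the next block. These bags have size at most $b+2$.

Every other subtree has Strahler number less than $k$. Insert its decomposition after a bag that contains the source of its link, and add that bag to all inserted bags.
\end{proof}

A \emph{cactus} is a graph that consists of the blocks and links of one block tree, anchored at the root, in which every block is a single node or a simple directed cycle. Cacti are finite presentations of thin trees in the sense of \cite{BIS}. The next lemma is the only place where we need the co-B\"uchi condition.

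\begin{lemma}\label{lem:cactus}
Let $\Aut$ be a co-B\"uchi automaton with branching at most $k$. If $\Aut$ accepts $G$, then it accepts a cactus $H$ with $\pw(H)\le5(k+1)$ that maps homomorphically to $G$.
\end{lemma}

\begin{proof}
It suffices to find any accepted cactus that maps to $G$. We can then prune it and apply Lemma~\ref{lem:pw} with $b=3$.

Call a pair $(x,s)$ \emph{closed} if some cactus is accepted from the state $s$ and maps to $G$ with its root sent to $x$. Suppose that the root of $G$ with the initial state is not closed.

Let $N$ be large. For each node $x$ of $G$, unravel $G$ from $x$ to depth $N$. Redirect the edges that leave depth $N$ to the roots of the appropriate trees. The resulting graph is bisimilar to $G$, and each of its trees is a block tree with singleton blocks. Prune it. We obtain an accepted graph $H$ and a homomorphism $h:H\to G$, and all the trees have Strahler number at most $k$.

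Fix a positional winning strategy on $H$. Call a position $(z,s)$ \emph{open} if $(h(z),s)$ is not closed. Every reachable open position has an open successor under the strategy. Otherwise we could attach cacti for all its obligations to a new root.

Consider the graph of strategy moves between reachable open positions, and take a bottom strongly connected component $\mathcal C$ of it. Each position in $\mathcal C$ lies on a cycle of a winning strategy, so it has priority $0$. Each open successor of a position in $\mathcal C$ is in $\mathcal C$.

Every cycle of $H$ passes through the root of one of the trees. So $\mathcal C$ has a position at such a root. For a node $z$ in this tree, let $S_z=\{s\mid(z,s)\in\mathcal C\}$. The nodes with $S_z\ne\emptyset$ form a subtree $Z$ all of whose leaves have depth $N$. The Strahler number of $Z$ is at most $k$.

Descend in $Z$, choosing a light child at every branching node. This branch has at most $k$ branching nodes. For large $N$, it therefore contains a path $z_0,\dots,z_j$ with $j\ge1$, without branching nodes, such that $h(z_0)=h(z_j)$ and $S_{z_0}=S_{z_j}$.

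For $i<j$ and $s\in S_{z_i}$, each obligation chosen at $(z_i,s)$ leads either to a position that is not open or to $(z_{i+1},s')$ with $s'\in S_{z_{i+1}}$. Identify $z_j$ with $z_0$, and attach a cactus for each obligation of the first kind. We obtain a cactus that maps to $G$. Eve wins on it from every $(z_0,s)$ with $s\in S_{z_0}$, because a play that stays on the cycle sees only priority $0$. So these positions are not open, a contradiction.
\end{proof}

The last step is the argument of \cite{Dalmau,LS}. It needs only MSO-definability.

\begin{lemma}\label{lem:datalog}
An OMQ from $(\ELfp,\mathrm{UCQ})$ is linear Datalog rewritable iff it has bounded pathwidth.
\end{lemma}

\begin{proof}
Unfolding a derivation of a linear program gives an ABox that has the same answer and maps to the input. Its path decomposition has one bag for each rule application. This proves one direction.

Conversely, let $Q$ have bounded pathwidth. We may keep the answer tuple in every bag. Encode a path decomposition of bounded size as a word, in which each letter describes a bag and its overlap with the neighbouring bags. The encoded ABox is MSO-interpretable in the word, and $Q$ is MSO-definable. So the words that encode answers are recognised by a finite automaton.

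Introduce an intensional relation for each state and overlap size. Each transition gives a linear rule that reads the old overlap, checks the assertions of the bag, and stores the new overlap. Add start and goal rules for the initial and final states. The program derives $\bar a$ on $\A$ iff the ABox of some accepted word maps to $\A$ with its answer tuple sent to $\bar a$. By bounded pathwidth and preservation under homomorphisms, this holds iff $\A\models Q(\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $\Aut_K$ is not boundedly branching, then $Q$ is $\PT$-complete by Lemmas~\ref{lem:hard} and~\ref{lem:aut}.

Otherwise, let $k$ bound the branching of all $\Aut_K$, and let $\A\models Q(\bar a)$. Take $K$ and $h$ from Lemma~\ref{lem:aut}(a). Lemma~\ref{lem:cactus} gives an accepted cactus $H$ that maps to $\A_h$. Replace the root of $H$ by $K$, turning each $r^c$-edge into an $r$-edge from $c$. The resulting ABox $\A'$ satisfies $K[H]\to\A'\to\A$ and $\pw(\A')\le5(k+1)+2m$. So $Q$ has bounded pathwidth, and it is linear Datalog rewritable by Lemma~\ref{lem:datalog}. By Theorem~\ref{thm:ac0}, it is FO-rewritable or $\NL$-complete.

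This case distinction also shows that (iii) implies (i) if $\NL\ne\PT$. The implications from (i) to (ii) and from (ii) to (iii) hold without that assumption.
\end{proof}

\section{$\PT$ versus Subpolynomial Space}\label{sec:space}

For general parity conditions, closing an unbranched path may create a losing cycle. We show that bounded branching still makes evaluation easy.

\begin{theorem}\label{thm:space}
Every $Q\in(\ELfp,\mathrm{UCQ})$ is $\PT$-complete or can be evaluated in deterministic space $2^{O(\sqrt{\log n})}$.
\end{theorem}

The two cases exclude each other unless all of $\PT$ can be solved in this space.

Fix an automaton $\Aut$ with branching at most $k$. We work with an accepted graph $H$ and a set $X$ of \emph{hubs} that contains the root and is such that $H-X$ has small pathwidth. The next lemma trades hubs for pathwidth. It uses the theorem of Gurevich and Harrington \cite{GH}: the winner of a Muller game on a finite arena has a winning strategy whose memory is bounded in terms of the number of colours alone.

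\begin{lemma}\label{lem:hubs}
There is an $L_0$ such that the following holds for all $L\ge L_0$. Let $H$ be accepted, and let $X$ contain its root, with $|X|\ge L$ and $\pw(H-X)\le b$. Then there are an accepted graph $H'$ that maps to $H$ and a set $X'$ containing its root such that
\[
|X'|\le|X|/\sqrt L
\qquad\text{and}\qquad
\pw(H'-X')\le(k+1)(b+L+2).
\]
\end{lemma}

\begin{proof}
Along a path that starts in a hub $x$, we maintain a set $Y$ of hubs. Initially $Y=\{x\}$. When the path enters a hub $y\notin Y$, we add $y$ to $Y$ if $|Y|<L$. Otherwise we \emph{reset} $Y$ to $\{y\}$. A \emph{round} is a part of the path that ends with a reset and contains no other reset.

This defines an infinite tree of blocks $T(x)$. A block has an entry $y$ and a set $Y\ni y$, and is a fresh copy of $H-(X\setminus Y)$. Each edge of $H$ from this part to a hub outside $Y$ becomes the link to a new child block, which carries the updated set. The root block has entry $x$ and set $\{x\}$. Every block $B$ satisfies $\pw(B)\le b+L$.

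\smallskip
\emph{Step 1: Eve can predict rounds.}
For each $x\in X$, keep the first $(k+1)L$ levels of $T(x)$. The edges that leave the last level are resets. Redirect them to the entries of the root blocks of the appropriate trees. The resulting graph is bisimilar to $H$. Prune it to obtain an accepted graph $H_1$.

Now extend the acceptance game on $H$ by keeping track of $Y$. At the start and after each reset, Eve announces a set $\Pi$ of exactly $L$ hubs. She \emph{scores} if $Y=\Pi$ just before the next reset. To win, she must win the acceptance game and, if there are infinitely many resets, score infinitely often.

Eve wins this game by following a winning strategy on $H_1$. She announces the set of the block that is reached from the current block by $L-1$ steps to heavy children. If there is no such block, she announces any set. A passage through one of the trees consists of $k+1$ rounds and visits at most $k$ light children. So she scores in at least one of these rounds.

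\smallskip
\emph{Step 2: choosing the new hubs.}
The winning condition is a Muller condition whose number of colours depends only on $\Aut$. So Eve has a winning strategy $\sigma$ with constant memory. An announcement then depends only on the current hub, the current state and the memory. Thus $\sigma$ announces at most $\kappa|X|$ different sets, where $\kappa$ depends only on $\Aut$.

Select each hub independently with probability $(\ln L)/L$. An announced set is missed with probability at most $1/L$. Add the root, and one hub from each missed set. Taking expectations, we find a set $X'$ that contains the root, meets all announced sets, and has size at most $|X|(\ln L+\kappa+1)/L$. For large $L$, this is at most $|X|/\sqrt L$.

Every infinite play consistent with $\sigma$ has the following property.
\begin{itemize}
\item[($\dagger$)] It visits $X'$ infinitely often, or from some point on it visits at most $L$ different hubs.
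\end{itemize}
Indeed, a round in which Eve scores visits $X'$, and finitely many resets give the second alternative.

\smallskip
\emph{Step 3: the new graph.}
For each $x\in X'$, build a tree of blocks like $T(x)$, with one change. Every edge into a hub $y\in X'$ now goes to the entry of the root block of the tree for $y$. Identify $X'$ with the set of these entries. The resulting, possibly infinite, graph is bisimilar to $H$, so Eve wins on it by following $\sigma$.

We claim that her plays stay within a bounded depth of the trees. A \emph{configuration} consists of a position of the extended game, a memory state of $\sigma$, and the set $Y$ of the current block. There are finitely many configurations. If the depth were unbounded, some play would repeat a configuration, crossing a link but not visiting $X'$ in between. Adam could repeat this part forever. He would obtain a play that eventually avoids $X'$ and crosses infinitely many links.

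By ($\dagger$), this play eventually visits only hubs from a set $Z$ of size at most $L$. After a further reset, $Y$ stays inside $Z$, so no reset can follow. Without resets, $Y$ grows at every link. Hence the play crosses only finitely many links, a contradiction.

So we can cut the trees at a finite depth and keep the graph accepted. Prune the result to obtain $H'$. Every edge of $H'-X'$ lies within a block or is a link. Lemma~\ref{lem:pw} now gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
By Lemmas~\ref{lem:aut} and~\ref{lem:hard}, it suffices to decide acceptance by a boundedly branching automaton within the stated space.

Let $G$ be an accepted graph with $n$ nodes, and put $L=\max(L_0,2^{\lceil\sqrt{\log n}\rceil})$. Start with all nodes as hubs and $b=0$. Apply Lemma~\ref{lem:hubs} until fewer than $L$ hubs remain. This takes at most $2\sqrt{\log n}$ steps, and each step multiplies $b+L+2$ by at most $k+2$. Adding the remaining hubs to all bags, we obtain an accepted graph $H$ that maps to $G$ with $\pw(H)\le w$, where $w=2^{O(\sqrt{\log n})}$.

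A nondeterministic machine can guess such an $H$ bag by bag, together with a positional strategy. It stores:
\begin{itemize}
\item the images in $G$ of the nodes in the current bag;
\item for each position at these nodes, whether the strategy uses it, the chosen rule, and the obligations not yet served by an edge to a used position;
\item for each pair of these positions, the set of largest priorities of the strategy paths between them that have been generated so far.
\end{itemize}
The initial position must be used. The machine rejects if it discards a used position with an unserved obligation, or if a new edge closes a cycle whose largest priority is odd. So it has an accepting computation iff $G$ is accepted. It uses space $O(w^2+w\log n)$, and Savitch's theorem finishes the proof.
\end{proof}

\section{The Limit of the Classification}\label{sec:counter}

Theorem~\ref{thm:main} does not extend to the level $\Pi_2$ of the alternation hierarchy unless $\NC=\PT$. Let
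\[
C=\nu X.\mu Y.\bigl(A\sqcup\exists r.Y\sqcup(\exists r.X\sqcap\exists d.Y)\bigr)
\]
and $Q_0=(\{C\sqsubseteq B\},\{A,r,d\},B(x))$.

\begin{theorem}\label{thm:counter}
The OMQ $Q_0$ is in $\NC$ and is not linear Datalog rewritable.
\end{theorem}

Call a path \emph{$Z$-guarded} if the source of each $d$-edge on it has an $r$-successor in $Z$. The set $W$ of answers to $Q_0$ is the largest set $Z$ all of whose elements have a $Z$-guarded path to an element satisfying $A$. Every node on such a $W$-guarded path is in $W$.

\begin{lemma}
The OMQ $Q_0$ is in $\NC^3$.
\end{lemma}

\begin{proof}
Let $R_0$ be the reflexive and transitive closure of $r$. Call $(x,y)$ an \emph{$i$-step} if $y$ can be reached from $x$ using pairs in $R_i$ and $d$-edges whose source has an $r$-successor $z$ with $(z,x)\in R_i$. Let $R_{i+1}$ be the transitive closure of the set of $i$-steps. It can be computed from $R_i$ in $\NC^2$. We show that, for $i>\log n$, an element is in $W$ iff it has an $R_i$-successor satisfying $A$.

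For each $(x,y)\in R_i$, there is a set $Z\ni x$ all of whose elements have a $Z$-guarded path to $y$. This follows by induction: take the union of $\{x\}$ and the sets for all pairs used, including the pairs $(z,x)$. If $y$ satisfies $A$, then $Z\subseteq W$. This proves one direction.

For the other direction we use a halving argument in the style of Bor\r{u}vka's algorithm. An \emph{$i$-trap} is a bottom strongly connected component of $R_i$ on $W$ in which no element satisfies $A$. Each element of $W$ has an $R_i$-successor that satisfies $A$ or lies in an $i$-trap.

Let $x$ lie in an $i$-trap. Follow a $W$-guarded path from $x$ to an element satisfying $A$. Stop at the first $d$-edge whose guard $z\in W$ has $(z,x)\notin R_i$. If there is no such edge, $x$ has an $R_{i+1}$-successor satisfying $A$. Otherwise $(x,z)\in R_{i+1}$, and $z$ has an $R_i$-successor that satisfies $A$ or lies in a different $i$-trap.

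Every $(i+1)$-trap contains an $i$-trap, and by what we have just shown it contains a second one. So the number of traps at least halves in each round, and none is left when $i>\log n$.
\end{proof}

By Lemma~\ref{lem:datalog}, the next lemma completes the proof of Theorem~\ref{thm:counter}.

\begin{lemma}
The OMQ $Q_0$ does not have bounded pathwidth.
\end{lemma}

\begin{proof}
We define ABoxes $D_j$, each with a \emph{head}. The ABox $D_0$ is an $r$-loop at its head. The ABox $D_{j+1}$ consists of a head $a$, three copies of $D_j$ with heads $a_1,a_2,a_3$, and the assertions
\[
r(a,a_1),\quad d(a_1,a_2),\quad d(a_2,a_3),\quad d(a_3,a).
\]
Let $\A_i$ be $D_i$ with an additional $d$-edge from its head to a new individual satisfying $A$. Since $D_i$ is strongly connected and each of its nodes has an $r$-successor, the head is an answer.

Let $H$ be an ABox that maps to $\A_i$ and has an answer that is sent to the head. Restrict $H$ to its answers. Then every node reaches a node satisfying $A$, and every node not satisfying $A$ has an $r$-successor. For a copy $D$ of some $D_j$ inside $\A_i$, let $H_D$ be the subgraph induced by the preimage of $D$. A \emph{$D$-sink} is a bottom strongly connected component of $H_D$. Every $D$-sink has an edge that leaves $H_D$, and this edge starts in a preimage of the head of $D$.

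We show by induction on $j$ that every $D$-sink $P$ satisfies $\pw(P)>j$. For $j=i$, this proves the lemma. The case $j=0$ is clear.

Let $j>0$, and let $D^1,D^2,D^3$ be the three parts of $D$. The sink $P$ contains a preimage of the head of $D$. This node has an $r$-successor in $H_{D^1}$, so $P$ contains a $D^1$-sink.

Each $D^1$-sink in $P$ has an edge into $H_{D^2}$, from where a path inside $H_{D^2}$ leads to a $D^2$-sink. Likewise, each $D^2$-sink leads to a $D^3$-sink. Each $D^3$-sink leads, through a preimage of the head of $D$, to a $D^1$-sink. These paths stay in $P$, and we can choose them to meet sinks of the three parts only at their ends.

Following the paths, we find a cycle of at least three pairwise disjoint sinks. Let $P_1,P_2,P_3$ be consecutive on this cycle. Any two of them are joined by a path that avoids the third, and $\pw(P_\ell)\ge j$ for each $\ell$.

We conclude with the classical argument of Parsons \cite{Parsons}. Suppose that $P$ has a path decomposition with bags of size at most $j$. Then each $P_\ell$ fills some bag completely. The middle one of these three bags separates the other two sinks, although they are joined by a path that avoids it. This is a contradiction.
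\end{proof}

\section{Conclusion}

The trichotomy between $\AC$, $\NL$ and $\PT$ and the equivalence of $\NL$ with linear Datalog rewritability hold for UCQs and all $\ELmn$-ontologies. Unless $\NC=\PT$, the dichotomy between linear Datalog rewritability and $\PT$-hardness fails as soon as a least fixpoint may depend on an enclosing greatest fixpoint. For arbitrary alternation, there is still a gap between $\AC$ and $\NL$, and a gap between subpolynomial space and $\PT$-completeness.

Our classification for arbitrary alternation is not complete. We have not determined whether the bound in Theorem~\ref{thm:space} can be lowered to $\NC$ or to polylogarithmic space. The loss comes from the factor $k+1$ in each application of Lemma~\ref{lem:hubs}. We also do not know whether $Q_0$ is in $\NL$, so we have not ruled out a trichotomy for $\ELfp$ that speaks about complexity alone. Finally, we have not considered inverse roles, or the problem of deciding which case applies to a given OMQ.

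\end{document}
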